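# The Query Complexities of Monotone Matroid Freeness Properties

Claude

*Autonomous unpublished manuscript*

**Abstract**

Every property of Boolean functions on $\mathbb F_2^n$ defined by forbidding a family of binary matroids can be tested with a number of queries that depends only on the proximity parameter $\varepsilon$. We determine how this number can depend on $\varepsilon$. For every non-increasing function $W\ge1$ we construct a monotone matroid freeness property that requires $W(\varepsilon)/\varepsilon$ queries, even from adaptive testers with two-sided error. The property has a non-adaptive one-sided tester that matches this bound up to a constant rescaling of $\varepsilon$ and a polylogarithmic factor. Conversely, the query complexity of every monotone matroid freeness property has this form, up to a rescaling of $\varepsilon$, a constant factor and an additive $O(1/\varepsilon)$. Our main tool is a nearly optimal tester, making $O(r^2\varepsilon^{-1}\log(1/\varepsilon))$ queries, for the existence of a homomorphism to any fixed binary matroid of rank $r$.

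## 1 Introduction

A property tester reads a few entries of a large object and decides whether the object has a given property or is $\varepsilon$-far from it. For several broad classes of properties, the number of entries read can be made independent of the size of the object. The known proofs rely on regularity and compactness, and say little about the dependence on $\varepsilon$. It is therefore natural to ask which functions of $\varepsilon$ actually occur as query complexities within such a class.

### 1.1 Matroid Freeness and the Cost of Testing It

We study this question for linear-invariant properties. We identify a function $f:\mathbb F_2^n\to\{0,1\}$ with its support $S$, and a binary matroid with a subset of a finite vector space over $\mathbb F_2$.

**Definition 1.1 (Monotone matroid freeness).** Let $\mathcal M$ be a possibly infinite family of binary matroids. A set $S\subseteq\mathbb F_2^n$ is *$\mathcal M$-free* if no linear map sends a member of $\mathcal M$ into $S$.

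Green [Gre05] proved that triangle-freeness is testable. This was extended to graphic matroids in [BCSX09] and to every single matroid in [KSV12, Sha10]. Tidor and Zhao [TZ19] then handled all subspace-hereditary properties, as conjectured in [BGS10].

Much less is known about the cost of testing. Lower bounds for triangle-freeness were first proved in [BX10], and Fox and Lovász [FL17] showed that its complexity is polynomial in $1/\varepsilon$. We know of no published superpolynomial lower bound for any fixed property covered by Definition 1.1. A hierarchy theorem for affine-invariant properties appears in [BKSSZ10], but there, as in [GKNR12], the complexity grows with the size of the domain.

For dense graphs, Alon and Shapira [AS08] showed that monotone properties can have arbitrarily large one-sided query complexity. Gishboliner and Shapira [GS20] proved a hierarchy theorem for monotone graph properties, again for one-sided error. Goldreich [Gol19] proved hierarchy theorems for two-sided error, for general properties of functions and graphs. Both hierarchies determine the complexity up to a rescaling of $\varepsilon$ and a factor polynomial in $1/\varepsilon$. None of these constructions is linear-invariant.

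### 1.2 Summary of Our Results

We show that essentially every growth rate occurs, for one-sided and two-sided testers at once.

**Theorem 1.2 (First main theorem (informal)).** *For every non-increasing $W\ge 1$ there is a monotone matroid freeness property whose query complexity lies between $W(\varepsilon)/\varepsilon$ and $W(\Omega(\varepsilon))\cdot\mathrm{polylog}(1/\varepsilon)/\varepsilon$. The lower bound holds for all small $\varepsilon$ and for adaptive two-sided testers. The upper bound is achieved by a non-adaptive one-sided tester.*

For example, there are such properties with complexity $\tilde\Theta(\varepsilon^{-a})$ for every real $a\ge1$, with complexity $2^{\Theta(1/\varepsilon)}$, and with complexity exceeding every computable function of $1/\varepsilon$. The condition on $W$ is necessary.

**Theorem 1.3 (Second main theorem (informal)).** *If $q(\varepsilon)$ is the query complexity of a monotone matroid freeness property, then there is a non-increasing $W\ge1$ with $q(\varepsilon)\le W(\varepsilon)/\varepsilon=O(q(\varepsilon/2)+1/\varepsilon)$.*

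The two theorems characterize the possible complexities of order at least $1/\varepsilon$, up to rescaling and polylogarithmic factors. The upper bound in Theorem 1.2 rests on a general tester.

**Theorem 1.4 (Third main theorem (informal)).** *For every binary matroid $T$ of rank $r$, the existence of a homomorphism to $T$ can be tested with $O(r^2\varepsilon^{-1}\log(1/\varepsilon))$ queries. As a bound in $r$ and $\varepsilon$, this is optimal up to the logarithm.*

The case where $T$ is a single point is odd-cycle-freeness, for which [BGRS12] gave a tester with $\tilde O(1/\varepsilon^2)$ queries.

### 1.3 Organization of This Paper

Section 2 fixes notation. Section 3 develops the tester, and Section 4 establishes the two obstructions behind our lower bound. We prove the hierarchy in Section 5 and its converse in Section 6. Section 7 lists some open questions.

## 2 Preliminaries and Motivation

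Logarithms are to base 2, and $\mathrm{dens}(D)$ is the density of a set $D$ in its ambient space. The distance between two sets is the density of their symmetric difference. A set is *$\varepsilon$-far* from a property $\mathcal P$ if its distance from every member of $\mathcal P$ in the same space is at least $\varepsilon$.

An *$\varepsilon$-tester* accepts members of $\mathcal P$ and rejects $\varepsilon$-far sets, each with probability at least $2/3$. It is *one-sided* if it never rejects a member. We write $q_{\mathcal P}(\varepsilon)$ for the least $q$ such that for every $n$ there is an adaptive two-sided $\varepsilon$-tester on $\mathbb F_2^n$ making at most $q$ queries. Throughout, $0<\varepsilon\le1/2$.

**Definition 2.1 (Matroid homomorphism [BCSX09]).** We write $S\to T$ if some linear map $\phi$ between the ambient spaces satisfies $\phi(S)\subseteq T$.

The relation between homomorphisms and freeness properties was studied in [BCSX09, BGNX10]. We use it in the following form.

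**Proposition 2.2.** *A property $\mathcal P$ is a monotone matroid freeness property if and only if $S\to S'$ and $S'\in\mathcal P$ imply $S\in\mathcal P$.*

*Proof.* Freeness properties have this closure because homomorphisms compose. Conversely, given the closure, $\mathcal P$ is $\mathcal M$-freeness for the family $\mathcal M$ of all sets outside $\mathcal P$. □

This allows us to specify a property by its permitted targets instead of its forbidden matroids. The distance from $S$ to the property of mapping to $T$ is

$$d_T(S)=\min_{\phi\text{ linear}}\ \mathrm{dens}\{x\in S:\phi(x)\notin T\}.$$

If $T\to T'$, then $d_T(S)\ge d_{T'}(S)$. In particular, $d_T$ does not depend on the ambient space of $T$.

For a real function $f$ on $\mathbb F_2^n$ we put $\hat f(\xi)=\mathbb E_x f(x)(-1)^{\xi\cdot x}$.

## 3 A Method for Testing Homomorphisms to a Fixed Matroid

### 3.1 The High-Level Idea

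We restrict the input to a random subspace of dimension $m$ and show that $d_T$ does not drop by much. Only $2^{rm}$ linear maps go from this subspace to $\mathbb F_2^r$, so $O(rm/\varepsilon)$ random points refute all of them. Such counting arguments go back to [GGR98].

That random restrictions preserve distance is known qualitatively in wide generality [HL13], but we need $m$ to be linear in $r$. The difficulty is that restriction creates new linear relations among the Fourier characters of the input. We show that no low-dimensional space of characters can gain much from them.

### 3.2 Random Restrictions

**Lemma 3.1.** *Let $r\ge1$, $0<\delta\le1/2$, $m\ge64r\log(1/\delta)$ and $n\ge m+7$. Let $S\subseteq\mathbb F_2^n$, and let $L:\mathbb F_2^m\to\mathbb F_2^n$ be a uniformly random linear map. With probability at least $9/10$, every $T\subseteq\mathbb F_2^r$ satisfies*
$$d_T(L^{-1}S)\ge d_T(S)-\delta.$$

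Let $f=1_S$, let $B=L^{\mathsf T}$, and put $\gamma=\delta^2/4$ and $\eta=2^{-r-6}\delta^2$. The bound on $m$ gives
$$2^m\ge112\eta^{-6}\qquad\text{and}\qquad 2^m\ge100(2/\gamma)^{r+1}.$$
Let $\Gamma=\{\xi:|\hat f(\xi)|\ge\eta\}$. Write $f=f_1+f_2$, where $f_1$ is the part of the Fourier expansion supported on $\Gamma$. By Parseval's identity, $|\Gamma|\le\eta^{-2}$ and $\|f_1\|_\infty\le1/\eta$, so $\|f_2\|_\infty\le2/\eta$. We need two claims.

**Claim 3.2.** *With probability at least $19/20$, the map $B$ is surjective, it is injective on $\Gamma$, and every Fourier coefficient of $f_2\circ L$ has absolute value at most $3\sqrt\eta$.*

**Claim 3.3.** *With probability at least $99/100$, the following holds. For every subspace $\Lambda\le\mathbb F_2^m$ of dimension at most $r$, there is a subspace $U\le B^{-1}\Lambda$ on which $B$ is injective and for which*
$$\sum_{\xi\in B^{-1}\Lambda\setminus U}\hat f(\xi)^2\le\gamma .$$

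*Proof of Lemma 3.1.* Suppose both conclusions hold. Let $g=f\circ L$ and $h=1-1_T$, and let $\psi:\mathbb F_2^m\to\mathbb F_2^r$ be any linear map. Let $\Lambda$ be the image of $\psi^{\mathsf T}$, and take $U$ from Claim 3.3.

Since $B$ is surjective, it has a linear right inverse $\sigma:\Lambda\to\mathbb F_2^n$ with $\sigma B\xi=\xi$ for all $\xi\in U$. Define $\phi:\mathbb F_2^n\to\mathbb F_2^r$ by $\phi^{\mathsf T}=\sigma\psi^{\mathsf T}$. The Fourier transform $H$ of $h\circ\psi$ is supported on $\Lambda$ and has $\ell_2$ norm at most 1. Moreover,
$$\mathbb E[g\cdot(h\circ\psi)]-\mathbb E[f\cdot(h\circ\phi)]=\sum_{\lambda\in\Lambda}H(\lambda)\big(\hat g(\lambda)-\hat f(\sigma\lambda)\big).\tag{3.1}$$
We split the last factor as
$$\hat g(\lambda)-\hat f(\sigma\lambda)=\sum_{\substack{\xi\in\Gamma,\ B\xi=\lambda\\ \xi\ne\sigma\lambda}}\hat f(\xi)+\Big(\widehat{f_2\circ L}(\lambda)-\hat f_2(\sigma\lambda)\Big).$$

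The sum has at most one term, and its index lies in $B^{-1}\Lambda\setminus U$. Different $\lambda$ give different indices, so this part has $\ell_2(\Lambda)$ norm at most $\sqrt\gamma=\delta/2$. The bracket is at most $4\sqrt\eta$ in absolute value, so its $\ell_2(\Lambda)$ norm is at most $2^{r/2}\cdot4\sqrt\eta=\delta/2$.

By Cauchy–Schwarz, (3.1) is at most $\delta$ in absolute value. Hence $d_T(S)\le\mathbb E[g\cdot(h\circ\psi)]+\delta$, and we minimize over $\psi$. □

It remains to prove the claims.

*Proof of Claim 3.2.* Surjectivity fails with probability at most $2^{m-n}\le1/100$. Injectivity on $\Gamma$ fails with probability at most $|\Gamma|^22^{-m}\le1/100$.

The sum of the fourth powers of the Fourier coefficients of $f_2\circ L$ equals
$$\mathbb E_{y_1,y_2,y_3}\,f_2(Ly_1)f_2(Ly_2)f_2(Ly_3)f_2(L(y_1+y_2+y_3)).$$
If the $y_i$ are linearly independent, the expectation of the product over $L$ is $\sum_\xi\hat f_2(\xi)^4\le\eta^2$. They are dependent with probability at most $7\cdot2^{-m}$. The expected sum is therefore at most $\eta^2+112\eta^{-4}2^{-m}\le2\eta^2$. By Markov's inequality, it is at most $80\eta^2<(3\sqrt\eta)^4$ with probability at least $39/40$. □

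*Proof of Claim 3.3.* Fix a probability distribution $\nu$ on $\mathbb F_2^n$ with $\nu(\xi)\ge\hat f(\xi)^2$ for all $\xi$. Draw $\xi_1,\dots,\xi_{r+1}$ from $\nu$, independently of each other and of $B$, and let $U_i$ be the span of the first $i$ of them. Let $E$ be the event that $B$ is not injective on $U_{r+1}$. Then $\Pr[E]\le2^{r+1-m}$.

Now fix a map $B$ for which the claim fails at some $\Lambda$. Call step $i$ *good* if either $B$ is not injective on $U_{i-1}$, or $\xi_i\in B^{-1}\Lambda\setminus U_{i-1}$. If all earlier steps are good and $B$ is injective on $U_{i-1}$, then $U_{i-1}\le B^{-1}\Lambda$. By the choice of $\Lambda$, step $i$ is then good with probability more than $\gamma$. So all steps are good with probability at least $\gamma^{r+1}$.

If all steps are good, then $E$ occurs, since otherwise $B$ would embed an $(r+1)$-dimensional space in $\Lambda$. The claim therefore fails with probability at most $\Pr[E]/\gamma^{r+1}\le1/100$. □

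### 3.3 The Tester

Let $\mathcal P$ be a monotone matroid freeness property. The *$(m,t)$-tester* works as follows on input $S\subseteq\mathbb F_2^n$.

1. If $n\ge m+7$, let $V=\mathbb F_2^m$ and choose a uniformly random linear map $L:V\to\mathbb F_2^n$. Otherwise let $V=\mathbb F_2^n$ and let $L$ be the identity.
2. Choose $y_1,\dots,y_t\in V$ uniformly and independently, and query each $Ly_i$.
3. Accept if and only if $Y=\{y_i:Ly_i\in S\}$ belongs to $\mathcal P$.

The tester is non-adaptive, and it is one-sided because $Y\to S$. Note that $\dim V\le m+6$.

**Lemma 3.4.** *Fix $L$. Let $\mathcal H$ be a family of subsets of $V$ such that every member of $\mathcal P$ in $V$ lies inside some $H\in\mathcal H$. Suppose that $\mathrm{dens}(L^{-1}S\setminus H)\ge\varepsilon/2$ for all $H\in\mathcal H$. If $t\ge(2/\varepsilon)\ln(10|\mathcal H|)$, then the tester rejects with probability at least $9/10$.*

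*Proof.* For each $H$ we have $\Pr[Y\subseteq H]\le e^{-\varepsilon t/2}$. Take a union bound. □

**Theorem 3.5.** *For $r\ge1$ and $T\subseteq\mathbb F_2^r$, the property $\{S:S\to T\}$ has a non-adaptive one-sided $\varepsilon$-tester making $O(r^2\varepsilon^{-1}\log(1/\varepsilon))$ queries.*

*Proof.* Take $m=\lceil64r\log(2/\varepsilon)\rceil$. If $d_T(S)\ge\varepsilon$, then Lemma 3.1 gives $d_T(L^{-1}S)\ge\varepsilon/2$ with probability at least $9/10$. This is trivial when $L$ is the identity. Apply Lemma 3.4 to the at most $2^{r(m+6)}$ sets $\psi^{-1}(T)$ with $\psi$ linear. □

## 4 Some Non-Homomorphisms and a Rank Lower Bound

Our targets have two ingredients. An odd circuit fixes the scale of $\varepsilon$ at which a target matters; odd cycles play a similar role in [GS20]. A quadratic form makes the target hard to recognize at that scale.

Let $\Pi=\mathbb F_2^4\setminus\{0\}$. For even $j\ge4$, let
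$$C_j=\{e_1,\dots,e_j,\ e_1+\dots+e_j\}\subseteq\mathbb F_2^j.$$
Deleting any element of $C_j$ leaves a basis. Since $C_j$ has odd size and sum zero, it meets every subspace of codimension at most 1. For $s\ge1$ define
$$Z_j=\{(u,w)\in\mathbb F_2^3\times\mathbb F_2^j:\ u\ne0\text{ or }w\in C_j\},$$
$$T_{j,s}=\{(u,w,a,b)\in Z_j\times\mathbb F_2^s\times\mathbb F_2^s:\ u=0\text{ or }a\cdot b=1\}.$$
Projection shows that $T_{j,s}\to Z_j$.

**Lemma 4.1.** *Let $j\ge4$ be even and let $S\subseteq\mathbb F_2^n$.*

1. *$d_{Z_j}(S)\ge d_\Pi(S)-2^{-j}$.*
2. *If $n<j$ and $S\to Z_j$, then $S\to\Pi$.*
3. *$\Pi\not\to T_{j,s}$ for every $s$.*

*Proof.* For $c\in C_j$, let $\ell_c$ be the linear functional that equals 1 on $C_j\setminus\{c\}$. The map $(u,w)\mapsto(u,\ell_c(w))$ sends $Z_j\setminus\{(0,c)\}$ into $\Pi$.

Let $\phi:\mathbb F_2^n\to\mathbb F_2^{3+j}$ be linear. If some $(0,c)$ is missing from the image of $\phi$, then $\phi^{-1}(Z_j)\to\Pi$. Otherwise the image has dimension at least $j$, which forces $n\ge j$. In that case $\phi^{-1}(Z_j)$ maps to $\Pi$ after we delete one fibre $\phi^{-1}(0,c)$, of density at most $2^{-j}$. This proves parts 1 and 2.

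For part 3, suppose that $\phi$ maps $\Pi$ into $T_{j,s}$. Let $K\le\mathbb F_2^4$ be the kernel of the $u$-component of $\phi$. Every nonzero point of $K$ has its $w$-component in $C_j$. No three elements of $C_j$, distinct or not, sum to zero, so $\dim K\le1$.

Some 3-dimensional subspace therefore meets $K$ trivially. On this subspace, the quadratic form $a\cdot b$ pulled back by $\phi$ equals 1 at all seven nonzero points and 0 at the origin. This is impossible, because a polynomial of degree at most 2 sums to zero over $\mathbb F_2^3$. □

Next we show that low rank is hard to detect. Quadratic lower bounds for matrix rank are known in related models [BLWZ19, SS24]. We give a direct proof of the form we need. A *measurement* of a matrix $A$ over $\mathbb F_2$ is the value $\langle A,X\rangle=\sum_{i,l}A_{il}X_{il}$ for a chosen matrix $X$.

**Lemma 4.2.** *Let $A_0$ be a uniformly random $N\times N'$ matrix. Let*
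$$A_1=\sum_{t=1}^k\big(a_tb_t^{\mathsf T}+a'_tb_t'^{\mathsf T}\big),$$
*where all the vectors are uniform and independent. For any algorithm making at most $q$ adaptive measurements, the acceptance probabilities on $A_0$ and $A_1$ differ by at most $4\sqrt q/k$.*

The lemma follows from a claim about spaces of matrices.

**Claim 4.3.** *Let $\mathcal X$ be a space of $N\times N'$ matrices of dimension $D\ge1$, and let $a,b$ be uniform and independent. Then $\{X\in\mathcal X:a^{\mathsf T}X=0,\ Xb=0\}$ has expected codimension at least $\sqrt D/2$ in $\mathcal X$.*

*Proof of Lemma 4.2.* We may assume that the algorithm is deterministic. Fix a consistent transcript, and let $\mathcal X_0$ be the span of its measurement matrices, of dimension $D_0\le q$. Under $A_0$ the transcript has probability $2^{-D_0}$.

Let $\mathcal X_t$ consist of those $X\in\mathcal X_0$ with $a_i^{\mathsf T}X=0$ and $Xb_i'=0$ for all $i\le t$, and let $D_t=\dim\mathcal X_t$. By Claim 4.3 and concavity of the square root,
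$$\mathbb E\sqrt{D_{t+1}}\le\mathbb E\sqrt{D_t}-\tfrac14\Pr[D_t>0].$$
Summing over $t<k$ gives $\Pr[D_k>0]\le4\sqrt q/k$.

Condition on the vectors $a_t$ and $b'_t$, and suppose that $D_k=0$. For each nonzero $X\in\mathcal X_0$, the value $\langle A_1,X\rangle$ is then a nonzero linear function of the remaining vectors. So the transcript has conditional probability $2^{-D_0}$.

Every transcript is thus at least $1-4\sqrt q/k$ times as likely under $A_1$ as under $A_0$. This bounds the total variation distance by $4\sqrt q/k$. □

*Proof of Claim 4.3.* Let $\mathcal X^{(i)}$ consist of the members of $\mathcal X$ whose first $i-1$ rows vanish. Put $d_i=\dim\mathcal X^{(i)}-\dim\mathcal X^{(i+1)}$, so that $\sum_id_i=D$.

**Case 1** (some $d_i\ge\sqrt D$): The map $X\mapsto e_i^{\mathsf T}X$ has rank at least $\sqrt D$ on $\mathcal X$. It is the sum of the maps $X\mapsto a^{\mathsf T}X$ and $X\mapsto(a+e_i)^{\mathsf T}X$, which have the same distribution. Each of them therefore has expected rank at least $\sqrt D/2$.

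**Case 2** (all $d_i<\sqrt D$): More than $\sqrt D$ indices have $d_i\ge1$. For each of them choose $X_i\in\mathcal X^{(i)}\setminus\mathcal X^{(i+1)}$. With probability $1/2$, the first nonzero coordinate of $X_ib$ is the $i$th. The vectors for which this happens are linearly independent. So $X\mapsto Xb$ has expected rank at least $\sqrt D/2$. □

## 5 A Hierarchy of Monotone Matroid Freeness Properties

Fix a non-increasing function $W:(0,1)\to[1,\infty)$. For even $j\ge4$ put
$$k_j=\Big\lceil2^{11}\sqrt{W(2^{-j-9})}\,\Big\rceil,\qquad T_j=T_{j,2k_j},$$
and define
$$\mathcal P_W=\{S:\ S\to\Pi,\text{ or }S\to T_j\text{ for some even }j\ge4\}.$$
By Proposition 2.2, this is a monotone matroid freeness property. We begin with the upper bound.

**Lemma 5.1.** *$\mathcal P_W$ has a non-adaptive one-sided $\varepsilon$-tester whose number of queries is*
$$O\Big(\big(W(2^{-13}\varepsilon)+\log^2(1/\varepsilon)\big)\,\varepsilon^{-1}\log^2(1/\varepsilon)\Big).$$

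*Proof.* Let $J=\lceil\log(8/\varepsilon)\rceil$ and $r=3+J+4\max_{j\le J}k_j$. Then $\Pi$ and all $T_j$ with $j\le J$ fit in $\mathbb F_2^r$. Since $2^{-J}>\varepsilon/16$, we have
$$r=O\Big(\sqrt{W(2^{-13}\varepsilon)}+\log(1/\varepsilon)\Big).$$
We run the $(m,t)$-tester with $m=\lceil64r\log(4/\varepsilon)\rceil$.

Suppose that $S$ is $\varepsilon$-far from $\mathcal P_W$. By Lemma 3.1, with probability at least $9/10$ the set $S'=L^{-1}S$ satisfies
$$d_\Pi(S')\ge3\varepsilon/4\qquad\text{and}\qquad d_{T_j}(S')\ge3\varepsilon/4\quad\text{for all }j\le J.$$
Lemma 4.1(1) then gives $d_{Z_j}(S')\ge\varepsilon/2$ for all $j>J$.

Let $\mathcal H$ consist of all preimages, under linear maps defined on $V$, of the following targets: $\Pi$, the $T_j$ with $j\le J$, and the $Z_j$ with $J<j\le\dim V$. Since $T_j\to Z_j$, Lemma 4.1(2) shows that every member of $\mathcal P_W$ in $V$ lies inside a member of $\mathcal H$. There are $O(m)$ targets, each in dimension $O(m)$, so $|\mathcal H|=2^{O(m^2)}$. By Lemma 3.4, $t=O(m^2/\varepsilon)$ suffices. □

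For the lower bound, fix an even $j\ge4$ and put $p=2^{-j}$. Write points of $\mathbb F_2^n$ as
$$x=(u,w,y,y')\in\mathbb F_2^3\times\mathbb F_2^j\times\mathbb F_2^N\times\mathbb F_2^{N'},\qquad |N-N'|\le1.$$
Let $R$ contain each point independently with probability $p$. For an $N\times N'$ matrix $A$, define
$$S_{A,R}=\{x\in R:\ u\ne0,\ y^{\mathsf T}Ay'=1\}\ \cup\ \{x:\ u=0,\ w\in C_j\}.$$
If $A$ has rank at most $2k_j$, then factoring $A$ shows that $S_{A,R}\to T_j$.

A generic $A$ behaves differently. To see this we average over random linear maps, which is the technique used in [BCSX09] and [BGNX10, Lemma 3.5] to pass from homomorphisms to distance.

**Lemma 5.2.** *If $A$ is uniformly random, then $S_{A,R}$ is $2^{-j-7}$-far from $\mathcal P_W$ with probability tending to 1 as $n\to\infty$.*

*Proof.* Write $S=S_{A,R}$. We first consider the finitely many targets $\Pi$ and $T_i$ with $i\le j+6$. They all fit in $\mathbb F_2^{r_0}$ for some $r_0$ independent of $n$. For such a target $T$ and a linear map $\phi:\mathbb F_2^n\to\mathbb F_2^{r_0}$, put
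$$D_0=\{x:u=0,\ w\in C_j,\ \phi(x)\notin T\},\qquad D_1=\{x:u\ne0,\ \phi(x)\notin T\}.$$

The set $D_1$ is a union of cosets of a subspace of codimension at most $r_0+3$. Its Fourier transform therefore has $\ell_1$ norm at most $2^{r_0+3}$. Every Fourier coefficient of $(-1)^{y^{\mathsf T}Ay'}$ is at most $2^{-\operatorname{rank}A}$ in absolute value, and $\operatorname{rank}A\to\infty$ in probability. Hence the points of $D_1$ with $y^{\mathsf T}Ay'=1$ have density $\mathrm{dens}(D_1)/2+o(1)$, uniformly in $\phi$.

Now apply Hoeffding's inequality to $R$, with a union bound over the $2^{O(n)}$ pairs $(T,\phi)$. With probability $1-o(1)$, all pairs satisfy
$$\mathrm{dens}\{x\in S:\phi(x)\notin T\}\ge\mathrm{dens}(D_0)+\tfrac p2\,\mathrm{dens}(D_1)-o(1).\tag{5.1}$$

**Case 1** ($T=\Pi$): We may take $\phi$ to have values in $\mathbb F_2^4$, so its kernel $K$ has codimension at most 4. If $K$ contains a point with $u\ne0$, then $\mathrm{dens}(D_1)\ge2^{-5}$. Otherwise $K$ has codimension at most 1 in $\{u=0\}$. Its projection to the $w$-coordinates then meets $C_j$, and $\mathrm{dens}(D_0)\ge2^{-j-4}$. In both cases (5.1) gives
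$$d_\Pi(S)\ge2^{-j-6}-o(1).$$

**Case 2** ($T=T_i$ with $i\le j+6$): Choose $x_0$ uniformly subject to $u=0$ and $w=e_1$. Independently, for $l=1,2,3$, choose $x_l$ uniformly subject to $u=e_l$. These four points define a linear map from $\mathbb F_2^4$. By Lemma 4.1(3), $\phi$ sends at least one of their fifteen nontrivial combinations outside $T$.

One of these combinations is $x_0$. Each of the other fourteen is uniform among the points with a given nonzero value of $u$, and each value occurs twice. Taking expectations gives
$$2^{j+3}\,\mathrm{dens}(D_0)+16\,\mathrm{dens}(D_1)\ge1.$$
By (5.1), $d_{T_i}(S)\ge2^{-j-5}-o(1)$.

It remains to treat $i\ge j+8$. Here Lemma 4.1(1) and Case 1 give
$$d_{T_i}(S)\ge d_{Z_i}(S)\ge2^{-j-6}-2^{-j-8}-o(1),$$
uniformly in $i$. All three bounds exceed $2^{-j-7}$ for large $n$. □

We can now state and prove the formal version of Theorem 1.2.

**Theorem 5.3.** *For every $\varepsilon\le2^{-11}$, the following hold.*

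1. *For all sufficiently large $n$, every adaptive two-sided $\varepsilon$-tester for $\mathcal P_W$ on $\mathbb F_2^n$ makes at least $W(\varepsilon)/\varepsilon$ queries.*
2. *For all $n$, there is a non-adaptive one-sided $\varepsilon$-tester for $\mathcal P_W$ making $O\big(W(2^{-13}\varepsilon)\,\varepsilon^{-1}\log^4(1/\varepsilon)\big)$ queries. The implied constant is absolute.*

*Proof.* Part 2 follows from Lemma 5.1. For part 1, choose an even $j\ge4$ with $2^{-j-9}<\varepsilon\le2^{-j-7}$, and consider an $\varepsilon$-tester making at most $q$ queries. Let $A_0$ and $A_1$ be as in Lemma 4.2 with $k=k_j$. The tester accepts $S_{A_1,R}$ with probability at least $2/3$. By Lemma 5.2, it accepts $S_{A_0,R}$ with probability at most $1/3+o(1)$.

Given measurement access to $A$, we simulate the tester on $S_{A,R}$, generating $R$ ourselves. A query outside $R$ needs no measurement, and a query inside $R$ needs at most one. Each new query lies in $R$ with probability $p$, so the expected number of measurements is at most $pq$. We reject if more than $20pq$ measurements are needed, which happens with probability at most $1/20$.

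For large $n$, the simulation distinguishes $A_1$ from $A_0$ with advantage more than $1/4$. Lemma 4.2 gives $4\sqrt{20pq}/k_j>1/4$, and therefore
$$q>\frac{2^jk_j^2}{5120}\ge\frac{2^{-9}}{\varepsilon}\cdot\frac{2^{22}\,W(2^{-j-9})}{5120}\ge\frac{W(\varepsilon)}{\varepsilon}.\qquad\square$$

The same pair of distributions shows that testing $\{S:S\to T_j\}$ at distance $\varepsilon=2^{-j-7}$ takes $\Omega(k_j^2/\varepsilon)$ queries. The rank of $T_j$ is $r=3+j+4k_j$, so this is $\Omega(r^2/\varepsilon)$ whenever $k_j\ge j$. Together with Theorem 3.5, this proves Theorem 1.4.

## 6 No Other Query Complexities Occur

The converse rests on the fact that random thinning scales down the distance to the property and the information in a query at the same rate.

**Theorem 6.1.** *There is an absolute constant $C$ such that every nonempty monotone matroid freeness property $\mathcal P$ satisfies*
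$$q_{\mathcal P}(\varepsilon)\le C\Big(1+\frac{\varepsilon'}{\varepsilon}\,q_{\mathcal P}(\varepsilon')\Big)\qquad\text{for all }0<\varepsilon'\le\varepsilon/2.$$

Theorem 1.3 follows by taking $W(\varepsilon)=\max\{1,\sup_{\varepsilon\le\theta\le1/2}\theta\,q_{\mathcal P}(\theta)\}$ and applying Theorem 6.1 to each pair $(\theta,\varepsilon/2)$.

We use two known results. The first is a special case of the main removal lemma of [TZ19].

**Theorem 6.2 (Removal).** *For every family $\mathcal M$ of binary matroids and every $\eta>0$, there are a finite $\mathcal M_0\subseteq\mathcal M$ and $\delta>0$ with the following property. Suppose that for each $M\in\mathcal M_0$, a uniformly random linear map sends $M$ into $S$ with probability at most $\delta$. Then $S$ is within distance $\eta$ of a set into which no injective linear map sends any member of $\mathcal M$.*

The second is a qualitative form of the container theorem [ST15, Corollary 3.6]; see also [BMS15].

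**Theorem 6.3 (Containers).** *For all $k\ge2$ and $\beta>0$ there is $\zeta>0$ with the following property. Consider a $k$-uniform hypergraph on $N$ vertices with average degree $d>0$, in which every pair of vertices lies in at most $\zeta d$ edges. Then there are at most $2^{\beta N}$ vertex sets, each spanning at most a $\beta$ fraction of the edges, such that every independent set lies inside one of them.*

If some member of $\mathcal P$ contains $0$, then every set belongs to $\mathcal P$ and there is nothing to prove. So we assume from now on that all members avoid $0$. The next lemma combines the two theorems in the standard way.

**Lemma 6.4.** *Let $\eta>0$ and let $n$ be large. There are at most $2^{\eta2^n}$ subsets of $\mathbb F_2^n$, each within distance $\eta$ of $\mathcal P$, such that every member of $\mathcal P$ in $\mathbb F_2^n$ lies inside one of them.*

*Proof.* Let $\mathcal M$ consist of all spanning sets $M\subseteq\mathbb F_2^\ell\setminus\{0\}$, over all $\ell$, that are not in $\mathcal P$. A set avoiding $0$ is in $\mathcal P$ exactly when no injective linear map sends a member of $\mathcal M$ into it. If $\mathcal M$ contains a singleton, then only empty sets are in $\mathcal P$ and the lemma is trivial. Otherwise take $\mathcal M_0$ and $\delta$ from Theorem 6.2 with parameter $\eta/2$.

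For $M\in\mathcal M_0$ of size $k$ and rank $\ell$, form the hypergraph on $\mathbb F_2^n\setminus\{0\}$ whose edges are the images of $M$ under injective linear maps. Each edge arises from at most $k!$ maps, so the average degree is $\Omega(2^{(\ell-1)n})$. Two distinct elements of $M$ are linearly independent, so every pair of vertices lies in $O(2^{(\ell-2)n})$ edges. For large $n$, Theorem 6.3 therefore applies with any fixed $\beta$. A random linear map sends $M$ into a given container with probability at most $k!\,\beta+o(1)$.

Members of $\mathcal P$ are independent in all these hypergraphs. Take all intersections of one container for each $M\in\mathcal M_0$. If $\beta$ is small enough, there are at most $2^{\eta2^n}$ intersections, and each satisfies the hypothesis of Theorem 6.2. After applying that theorem and deleting the origin, we obtain a member of $\mathcal P$ within distance $\eta$. □

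*Proof of Theorem 6.1.* Put $p=2\varepsilon'/\varepsilon$. On input $S\subseteq\mathbb F_2^n$, we first query $0$ and reject if $0\in S$. Otherwise let $\tilde S=S\times\mathbb F_2^h\subseteq\mathbb F_2^{\tilde n}$, where $\tilde n=n+h$ is large. Let $\tilde S_p$ keep each point of $\tilde S$ independently with probability $p$. If $S\in\mathcal P$, then $\tilde S_p\in\mathcal P$, since $\tilde S_p\to S$.

Suppose that $S$ is $\varepsilon$-far from $\mathcal P$. We first check that $\tilde S$ is also $\varepsilon$-far. For any $S'\in\mathcal P$ in $\mathbb F_2^{\tilde n}$ and a uniformly random linear map $L:\mathbb F_2^n\to\mathbb F_2^h$, the set $S_L=\{x\in S:(x,Lx)\in S'\}$ lies in $\mathcal P$. Hence
$$\mathrm{dens}(\tilde S\setminus S')=\mathbb E_L\,\mathrm{dens}(S\setminus S_L)\ge\varepsilon.$$

Apply Lemma 6.4 in dimension $\tilde n$ with $\eta=p\varepsilon/100$. Each of the resulting sets $H$ satisfies $\mathrm{dens}(\tilde S\setminus H)\ge\varepsilon-\eta\ge3\varepsilon/4$. By Chernoff's bound,
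$$\Pr\big[\mathrm{dens}(\tilde S_p\setminus H)<p\varepsilon/2\big]\le\exp(-p\varepsilon2^{\tilde n}/24).$$
A union bound over $H$ shows that $\tilde S_p$ is $\varepsilon'$-far from $\mathcal P$ with probability $1-o(1)$ as $h\to\infty$.

Now run an optimal $\varepsilon'$-tester on $\tilde S_p$. Each new query requires a query to $S$ only with probability $p$. We stop the simulation if it needs more than $20p\,q_{\mathcal P}(\varepsilon')$ queries to $S$. The error probability is at most $1/3+1/20+o(1)<2/5$, and a constant number of repetitions reduces it to $1/3$. □

## 7 Concluding Remarks

We have determined which functions of $\varepsilon$ are query complexities of monotone matroid freeness properties, up to a constant rescaling of $\varepsilon$ and a polylogarithmic factor. It would be interesting to remove the logarithms from Theorem 5.3, and to decide whether the logarithm in Theorem 3.5 is needed for every $r$.

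Our construction forbids infinitely many matroids, with a different target responsible for each scale of $\varepsilon$. It therefore gives no lower bound for a finite family. It also does not answer the question of [BGS10] of which properties are testable with polynomially many queries.

Finally, the one-sided and two-sided complexities of $\mathcal P_W$ nearly coincide. For monotone graph properties they can be arbitrarily far apart [GS20]. We do not know exactly which pairs of complexities occur for matroid freeness properties.

## References

[AS08] N. Alon and A. Shapira. Every monotone graph property is testable. *SIAM J. Comput.* 38, 2008.

[BCSX09] A. Bhattacharyya, V. Chen, M. Sudan and N. Xie. Testing linear-invariant non-linear properties. arXiv:0809.2378.

[BGNX10] A. Bhattacharyya, E. Grigorescu, J. Nordström and N. Xie. Separations of matroid freeness properties. arXiv:1008.4401.

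[BGRS12] A. Bhattacharyya, E. Grigorescu, P. Raghavendra and A. Shapira. Testing odd-cycle-freeness in Boolean functions. *Combin. Probab. Comput.* 21, 2012.

[BGS10] A. Bhattacharyya, E. Grigorescu and A. Shapira. A unified framework for testing linear-invariant properties. arXiv:1010.5016.

[BKSSZ10] A. Bhattacharyya, S. Kopparty, G. Schoenebeck, M. Sudan and D. Zuckerman. Optimal testing of Reed–Muller codes. arXiv:0910.0641.

[BLWZ19] M.-F. Balcan, Y. Li, D. Woodruff and H. Zhang. Testing matrix rank, optimally. *SODA*, 2019.

[BMS15] J. Balogh, R. Morris and W. Samotij. Independent sets in hypergraphs. *J. Amer. Math. Soc.* 28, 2015.

[BX10] A. Bhattacharyya and N. Xie. Lower bounds for testing triangle-freeness in Boolean functions. *SODA*, 2010.

[FL17] J. Fox and L. M. Lovász. A tight bound for Green's arithmetic triangle removal lemma in vector spaces. *Adv. Math.* 321, 2017.

[GGR98] O. Goldreich, S. Goldwasser and D. Ron. Property testing and its connection to learning and approximation. *J. ACM* 45, 1998.

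[GKNR12] O. Goldreich, M. Krivelevich, I. Newman and E. Rozenberg. Hierarchy theorems for property testing. *Comput. Complexity* 21, 2012.

[Gol19] O. Goldreich. Hierarchy theorems for testing properties in size-oblivious query complexity. *Comput. Complexity* 28, 2019.

[Gre05] B. Green. A Szemerédi-type regularity lemma in abelian groups, with applications. *Geom. Funct. Anal.* 15, 2005.

[GS20] L. Gishboliner and A. Shapira. A generalized Turán problem and its applications. *Int. Math. Res. Not.*, 2020.

[HL13] H. Hatami and S. Lovett. Estimating the distance from testable affine-invariant properties. *FOCS*, 2013.

[KSV12] D. Král', O. Serra and L. Vena. A removal lemma for systems of linear equations over finite fields. *Israel J. Math.* 187, 2012.

[Sha10] A. Shapira. A proof of Green's conjecture regarding the removal properties of sets of linear equations. *J. London Math. Soc.* 81, 2010.

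[SS24] A. Sherstov and A. Storozhenko. The communication complexity of approximating matrix rank. *FOCS*, 2024.

[ST15] D. Saxton and A. Thomason. Hypergraph containers. *Invent. Math.* 201, 2015.

[TZ19] J. Tidor and Y. Zhao. Testing linear-invariant properties. arXiv:1911.06793.
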